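\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{SC}{The Singer Conjecture}
\newtheorem*{GSC}{The Generalized Singer Conjecture}

\newcommand{\bq}{\mathbf{q}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bt}{\operatorname{b}_{\bq}}
\newcommand{\GHS}{\operatorname{GHS}}
\newcommand{\bdd}[1]{b\partial\Delta^{#1}}

\title[Unique continuation and barycentric subdivisions]
{Unique continuation and the weighted $L^2$--cohomology of barycentric subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Generalized Singer Conjecture for the right-angled Coxeter groups whose nerve is the barycentric subdivision of either an odd-dimensional generalized homology sphere or the boundary of a simplex of any dimension. The problem reduces to the top-dimensional $L^2$--cycles for the complex of odd subsets of a set of even cardinality. We show that such a cycle is determined by its restriction to a subgroup of infinite index, and this forces it to vanish.
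\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a finite flag complex. The right-angled Coxeter group $W_L$ is generated by one involution for each vertex of $L$, subject to the commutation of adjacent vertices. It acts on the Davis complex $\Sigma_L$ \cite{D1}, a contractible cubical complex of dimension $\dim L+1$. The cubes of $\Sigma_L$ are the cosets $wW_\sigma$, where $\sigma$ is a possibly empty simplex of $L$ and $W_\sigma$ is the subgroup generated by its vertices. We write $\GHS^m$ for a real homology $m$--manifold with the real homology of the $m$--sphere. The barycentric subdivision of a finite simplicial complex $L$ is written $bL$; it is always flag.

We recall the weighted $L^2$--cohomology of \cite{Dy,DDJO}. Fix a tuple $\bq=(q_v)$ of positive numbers indexed by the vertices of $L$. If $v_1\cdots v_m$ is a reduced word for the shortest element of a cube $c$, give $c$ the weight $\mu(c)=q_{v_1}\cdots q_{v_m}$. The cochains $f$ with $\sum_c\mu(c)f(c)^2<\infty$ form a complex of Hilbert spaces under the usual coboundary $d$. Its reduced cohomology $\ker d/\overline{\operatorname{im}d}$ in degree $i$ has a dimension $\bt^i(L)$ over the Hecke--von Neumann algebra, and it vanishes exactly when $\bt^i(L)=0$. The inequality $\bq\le\bone$ means that $q_v\le1$ for all $v$. At $\bq=\bone$ one gets the ordinary $L^2$--Betti numbers, the subject of the following conjecture.

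\begin{SC}
The universal cover of a closed aspherical $n$--manifold has no reduced $L^2$--cohomology in degrees other than $n/2$.
\end{SC}

Its weighted form was proposed in \cite[Section 14]{DDJO}, and proved there for right-angled groups with $n\le4$.

\begin{GSC}
If $L$ is a flag $\GHS^{n-1}$ and $\bq\le\bone$, then $\bt^i(L)=0$ for all $i>n/2$.
\end{GSC}

Davis and Okun \cite{DO} treated barycentric subdivisions of spheres for $n=6,8$ and $\bq=\bone$, and Mogilski and Schreve \cite{MS} extended this to $\bq\le\bone$. Okun \cite{O} stated the conjecture as a theorem for $\bdd{n}$ with $n$ arbitrary, and for all barycentric subdivisions with $n$ even. Avramidi, Okun and Schreve \cite{AOS1} point out that his argument has a gap, and they prove both statements for spheres and $\bq=\bone$. They obtain $\bdd{n}$ from an octahedron by edge subdivisions, and control each step by a universality property of Linnell skew fields, which rests on approximation results for residually torsion-free nilpotent groups. Their method also handles coefficients in finite fields, which we do not consider. A related inequality for edge contractions appears in \cite{AOS2}.

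Here we prove Okun's statements, with all weights $\bq\le\bone$ (Theorems \ref{simplex} and \ref{even}), together with his vanishing range for the barycentric subdivision of an arbitrary complex (Theorem \ref{general}). The only inputs are the Mayer--Vietoris sequence, the K\"unneth formula and the basic properties of von Neumann dimension.

The reduction to top-dimensional cycles in Sections \ref{ranges} and \ref{addition} is a streamlined form of the one in \cite{DO,O}. The new step is Lemma \ref{continuation}. The relevant Coxeter group maps onto the infinite dihedral group, and the lemma shows that a cycle which vanishes on one fiber of this map vanishes on the neighboring fibers. The proof then ends with the finite index argument from L\"uck's theorem on mapping tori \cite{L1}. It is noted in \cite{AOS1} that L\"uck's theorem settles the case of $\bdd3$, by way of the virtual fibering of \cite{JNW}, but that no extension of that proof to higher dimensions was known to the authors. Our argument does not need a fibering.

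\section{Vanishing ranges}\label{ranges}

We quote the following general facts. A subcomplex always carries the restricted weights. The empty complex is allowed, and its Davis complex is a point.

\begin{Prop}[{\cite[Sections 14--16]{DDJO}}]\label{facts}
Let $L$, $L_1$, $L_2$ be finite flag complexes.
\begin{description}
\item[Mayer--Vietoris] If $L_1$ and $L_2$ are full subcomplexes of $L$ with union $L$, then the weakly exact Mayer--Vietoris sequence gives
\[
\bt^i(L)\le \bt^i(L_1)+\bt^i(L_2)+\bt^{i-1}(L_1\cap L_2).
\]
\item[K\"unneth] $\bt^k(L_1*L_2)=\sum_{i+j=k}\bt^i(L_1)\,\bt^j(L_2)$.
\item[Poincar\'e duality] If $L$ is a $\GHS^{n-1}$, then $\operatorname{b}^i_{\bone}(L)=\operatorname{b}^{n-i}_{\bone}(L)$.
\end{description}
\end{Prop}

Duality is needed only for the unweighted consequences at the end of Section \ref{theorems}.

Let $\nu(L)$ be the least integer $m\ge0$ such that $\bt^i(L)=0$ for all $i>m$ and all $\bq\le\bone$. The Generalized Singer Conjecture asks for $\nu(L)\le n/2$. Clearly $\nu(\emptyset)=0$. Also $\nu(\mathrm{point})=0$, since the Davis complex of a point is a compact interval. The K\"unneth formula gives
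\begin{equation}\label{join}
\nu(L_1*L_2)\le\nu(L_1)+\nu(L_2).
\end{equation}

In the top degree the weights can be discarded, as observed in the proof of \cite[Theorem 5.2]{O}.

\begin{Lemma}\label{weights}
If $\Sigma_L$ has dimension $k\ge1$ and carries no nonzero square-summable $k$--cycle, then $\nu(L)\le k-1$.
\end{Lemma}

\begin{proof}
Let $\bq\le\bone$. The reduced weighted cohomology in degree $k$ is the orthogonal complement of the coboundaries. Take $f$ in this complement and put $z(c)=\mu(c)f(c)$. Orthogonality of $f$ to the coboundary of each $(k-1)$--cube says that $z$ is a cycle in the ordinary sense. Since $\mu\le1$, we have $\sum z(c)^2\le\sum\mu(c)f(c)^2<\infty$. So $z=0$, and $f=0$.
\end{proof}

\section{Addition of a vertex}\label{addition}

For a vertex $v$ of a flag complex $L$, let $L_v$ be its link and $L-v$ the full subcomplex on the other vertices.

\begin{Lemma}\label{vertex}
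$\nu(L)\le\max\{\nu(L-v),\ 1+\nu(L_v)\}$.
\end{Lemma}

\begin{proof}
The full subcomplexes $L-v$ and $v*L_v$ cover $L$ and meet in $L_v$, and $\nu(v*L_v)\le\nu(L_v)$ by \eqref{join}. Apply the Mayer--Vietoris inequality.
\end{proof}

Any family of sets defines a flag complex, whose simplices are the chains under inclusion. For a nonempty finite set $X$, let $B(X)$ be the complex of nonempty proper subsets of $X$, so that $B(X)=\bdd{|X|-1}$. When $|X|$ is even, let $E(X)\subset B(X)$ be the complex of subsets of odd cardinality. We identify a simplex with its set of vertices.

\begin{Lemma}\label{build}
\leavevmode
\begin{enumerate}
\item[(a)] If $\nu(B(\sigma))\le m-1$ for every nonempty simplex $\sigma$ of a nonempty finite simplicial complex $L$, then $\nu(bL)\le m$.
\item[(b)] Let $|X|$ be even. If $\nu(E(X))\le m$, and
\[
\nu(B(T))+\nu(E(X-T))\le m-1
\]
for every nonempty proper subset $T\subset X$ of even cardinality, then $\nu(B(X))\le m$.
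\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Start from the empty complex and add the vertices $\sigma$ of $bL$ in order of nondecreasing cardinality. At the moment when $\sigma$ is added, its link is $B(\sigma)$. Apply Lemma \ref{vertex} at each step.

(b) Start from $E(X)$ and add the sets $T$ in order of nondecreasing cardinality. When $T$ is added, its neighbors are all of its nonempty proper subsets and its supersets of odd cardinality. Deleting $T$ from these supersets gives the odd subsets of $X-T$. Hence the link is $B(T)*E(X-T)$, and we apply \eqref{join} and Lemma \ref{vertex}.
\end{proof}

\section{Unique continuation}

Let $|X|=2k\ge2$ and $W=W_{E(X)}$. Thus the odd subsets of $X$ are the generators of $W$. Let $F$ be the set of maximal simplices of $E(X)$. These are the chains
\[
\sigma=(S_1\subset\dots\subset S_k),\qquad |S_i|=2i-1,
\]
so $\Sigma_{E(X)}$ has dimension $k$. A pair $(w,\sigma)\in W\times F$ specifies the $k$--cube $wW_\sigma$, oriented by the ordered edges from $w$ to $wS_1,\dots,wS_k$. In these terms, a square-summable $k$--cycle is a function $z\in\ell^2(W\times F)$ such that, for all $w\in W$,
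\begin{align}
z(wS,\sigma)&=-z(w,\sigma) &&\text{whenever } S\in\sigma,\label{flip}\\
\sum_{\sigma\supset\pi}z(w,\sigma)&=0 &&\text{for every chain $\pi$ of $k-1$ odd sets.}\label{cycle}
\end{align}
Equation \eqref{flip} says that $z$ is a chain, and \eqref{cycle} says that its boundary vanishes on the cube $wW_\pi$. No signs occur in \eqref{cycle}, because the set missing from $\pi$ has the same position in every $\sigma\supset\pi$. Let $Z(X)$ be the space of these cycles. It is a closed subspace of $\ell^2(W\times F)$, invariant under left translation by $W$.

Fix $x\in X$ and consider the two generators
\[
s=\{x\},\qquad t=X-\{x\}.
\]
They are not adjacent. Killing all the other generators therefore defines a surjection
\[
\rho\colon W\to D_\infty=\langle s,t\mid s^2,t^2\rangle .
\]
Let $K$ be its kernel.

\begin{Lemma}\label{continuation}
Assume that $Z(T)=0$ whenever $|T|=2j$ with $0<j<k$. Let $z\in Z(X)$, let $C$ be a coset of $K$, and let $r\in\{s,t\}$. If $z(w,\sigma)=0$ for all $w\in C$ and all $\sigma$ containing $r$, then $z$ vanishes on $C\times F$.
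\end{Lemma}

\begin{proof}
Complementation in $X$ is an automorphism of $E(X)$ which exchanges $s$ and $t$. It preserves $K$ and the conditions \eqref{flip} and \eqref{cycle}, so we may take $r=s$.

Let $w\in C$ and $\sigma=(S_1\subset\dots\subset S_k)$, and let $j$ be the number of sets $S_i$ which omit $x$. We prove that $z(w,\sigma)=0$ by induction on $j$, for all $w\in C$ at once. If $j=0$, then $S_1=s$, and this is the hypothesis.

Suppose that $0<j<k$. Put $T=S_{j+1}-\{x\}$ and $\sigma'=(S_{j+1}\subset\dots\subset S_k)$. Then $|T|=2j$, and $E(T)$ is a full subcomplex of $E(X)$ containing neither $s$ nor $t$. So $W_{E(T)}$ is a subgroup of $K$, and $wW_{E(T)}\subset C$. For $u\in W_{E(T)}$ and a maximal simplex $\tau$ of $E(T)$, define
\[
y(u,\tau)=z(wu,\tau\cup\sigma').
\]
This function is square-summable and satisfies \eqref{flip}. To verify \eqref{cycle}, let $\pi$ be a chain of $j-1$ odd subsets of $T$. Every member of $F$ containing $\pi\cup\sigma'$ is obtained by inserting one set $S\subset S_{j+1}=T\cup\{x\}$. If $x\in S$, then only $j-1$ sets of the resulting chain omit $x$, and by induction $z$ vanishes on this chain at $wu$. The remaining choices are those with $S\subset T$. Thus equation \eqref{cycle} for $z$ at $(wu,\pi\cup\sigma')$ is exactly equation \eqref{cycle} for $y$ at $(u,\pi)$. Hence $y\in Z(T)=0$, and in particular
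\[
z(w,\sigma)=y\bigl(1,(S_1\subset\dots\subset S_j)\bigr)=0.
\]

Finally, suppose that $j=k$, so that $S_k=t$. Apply \eqref{cycle} to the chain $(S_1\subset\dots\subset S_{k-1})$. Every set of cardinality $2k-1$ other than $t$ contains $x$, so all terms except $z(w,\sigma)$ vanish by induction. Hence $z(w,\sigma)=0$ as well.
\end{proof}

\section{Vanishing theorems}\label{theorems}

We use the following properties of the von Neumann dimension of Hilbert $G$--modules \cite[Theorem 1.12]{L2}. Only the zero module has dimension $0$. A module with a bounded equivariant injection into $\ell^2(G)^N$ has dimension at most $N$. Restriction to a subgroup of finite index multiplies the dimension by the index.

\begin{Theorem}\label{odd}
If $|X|=2k\ge2$, then $Z(X)=0$. Consequently $\nu(E(X))\le k-1$.
\end{Theorem}

\begin{proof}
We use induction on $k$, so that the assumption of Lemma \ref{continuation} holds; for $k=1$ it is vacuous.

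Suppose that $z\in Z(X)$ vanishes on $C\times F$ for some coset $C$ of $K$, and let $r\in\{s,t\}$. By \eqref{flip}, $z(w,\sigma)=0$ for all $w\in Cr$ and all $\sigma$ containing $r$. By Lemma \ref{continuation}, $z$ vanishes on $Cr\times F$. Since $s$ and $t$ generate $W/K$, a cycle which vanishes on $K\times F$ is zero.

For $m\ge1$, the subgroup $G=\rho^{-1}\langle(st)^m\rangle$ contains $K$ and has index $2m$ in $W$. Restriction of functions is therefore a bounded $G$--equivariant injection $Z(X)\to\ell^2(G\times F)$, and
\[
2m\dim_WZ(X)=\dim_GZ(X)\le|F|.
\]
As $m$ is arbitrary, $Z(X)=0$. The last assertion follows from Lemma \ref{weights}.
\end{proof}

\begin{Theorem}\label{simplex}
The complex $\bdd{n}$ satisfies the Generalized Singer Conjecture for every $n$. That is,
\[
\bt^i(\bdd{n})=0\quad\text{for $i>n/2$ and $\bq\le\bone$.}
\]
\end{Theorem}

\begin{proof}
We prove that $\nu(B(X))\le\lfloor(|X|-1)/2\rfloor$ by induction on $|X|$. If $|X|=1$, then $B(X)$ is empty and $\nu(B(X))=0$.

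Let $|X|=2k+1\ge3$. Each simplex $\sigma$ of $\partial\Delta^{2k}$ has at most $2k$ vertices, so $\nu(B(\sigma))\le k-1$ by induction. Lemma \ref{build}(a) gives $\nu(B(X))\le k$.

Let $|X|=2k$. By Theorem \ref{odd}, $\nu(E(X))\le k-1$. If $T\subset X$ and $|T|=2j$ with $0<j<k$, then induction and Theorem \ref{odd} give
\[
\nu(B(T))+\nu(E(X-T))\le(j-1)+(k-j-1)=k-2.
\]
Lemma \ref{build}(b) gives $\nu(B(X))\le k-1$.
\end{proof}

By \eqref{join}, the conjecture also holds for all joins $\bdd{n_1}*\dots*\bdd{n_j}$.

\begin{Theorem}\label{general}
For every finite simplicial complex $L$ of dimension $n-1$,
\[
\bt^i(bL)=0\quad\text{for $i>(n+1)/2$ and $\bq\le\bone$.}
\]
\end{Theorem}

\begin{proof}
Each simplex $\sigma$ of $L$ has at most $n$ vertices, so $\nu(B(\sigma))\le(n-1)/2$ by Theorem \ref{simplex}. Apply Lemma \ref{build}(a).
\end{proof}

\begin{Theorem}\label{even}
Let $L$ be a $\GHS^{n-1}$. If $n$ is even, then $bL$ satisfies the Generalized Singer Conjecture. If $n=2k+1$, then $\bt^i(bL)=0$ for $i>k+1$ and $\bq\le\bone$, and $\operatorname{b}^i_{\bone}(bL)=0$ for $i\ne k,k+1$.
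\end{Theorem}

\begin{proof}
For even $n$, an integer greater than $n/2$ is greater than $(n+1)/2$. So everything follows from Theorem \ref{general}, together with Poincar\'e duality for the last assertion.
\end{proof}

We end with the application given in \cite{O}. The Tomei manifold $T_n$ consists of the real symmetric tridiagonal matrices of size $n+1$ with a prescribed simple spectrum. It is a closed aspherical $n$--manifold \cite{T}.

\begin{Theorem}
Every Tomei manifold satisfies the Singer Conjecture.
\end{Theorem}

\begin{proof}
By \cite{D2}, $T_n$ is the quotient of $\Sigma_{\bdd{n}}$ by a torsion-free subgroup of finite index in $W_{\bdd{n}}$. Apply Theorem \ref{simplex} with $\bq=\bone$, and Poincar\'e duality.
\end{proof}

\end{document}
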